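\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\bbH}{\mathbb{H}}

\begin{document}

\title{Cusp Volume and Crossing Number of Hyperbolic Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield conjectured that the ratio of cusp volume to crossing number of a hyperbolic link is at most 3, and that its values are dense in $[0,3]$. We prove the density statement, and we prove the upper bound for every hyperbolic knot. For links, we prove the upper bound asymptotically along every geometrically maximal sequence, which shows that the known bound $3.1263\dots$ is not sharp. We also show that the values for knots are dense in $[0,1.99]$ and those for two-component links are dense in $[0,2.99]$. The bound of 3 for arbitrary links remains open.
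\end{abstract}

\maketitle

\section{Introduction}

A diagram of a hyperbolic link limits the size of its complement. For volume, the optimal linear bound in the crossing number is known. This paper concerns the corresponding problem for the volume of the cusps.

Let $L$ be a hyperbolic link in $S^3$, with crossing number $c(L)$ and complement of volume $vol(L)$. Write $cv(L)$ for the greatest total volume of a set of embedded cusp neighborhoods with disjoint interiors.

\begin{definition}
The \emph{cusp crossing density} and \emph{volume density} of $L$ are
$$d_{cc}(L)=\frac{cv(L)}{c(L)},\qquad d_{vol}(L)=\frac{vol(L)}{c(L)}.$$
\end{definition}

The regular ideal tetrahedron and octahedron have volumes $v_{tet}=1.01494\dots$ and $v_{oct}=3.66386\dots$. D. Thurston showed that $d_{vol}(L)\le v_{oct}$ (see \cite{Adams}). Champanerkar, Kofman and Purcell \cite{CKP} constructed sequences with $d_{vol}\to v_{oct}$, which they call \emph{geometrically maximal}. B\"or\"oczky's packing theorem \cite{Bor} gives
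\begin{equation}\label{bor}
cv(L)\le \frac{\sqrt3}{2v_{tet}}\,vol(L)=(0.853276\dots)\,vol(L).
\end{equation}

Cusp crossing density was introduced by Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield \cite{AKM}. They multiplied these two inequalities to get $d_{cc}\le 3.1263\dots$, improving on the bound $4.5$ for knots in \cite{ACFGK}. They found links with $d_{cc}\to3$ and proved that the values are dense in $[0,2.120\dots]$. They conjectured that 3 is the true upper bound and that the values are dense in $[0,3]$. Our main result is the conjectured bound for knots, with no hypothesis on the diagram.

\begin{theorem}\label{knots}
Every hyperbolic knot $K$ in $S^3$ satisfies $d_{cc}(K)<2.999$.
\end{theorem}

Pleated checkerboard surfaces were used to bound cusps of alternating knots in \cite{ACFGK} and of adequate knots in \cite{BK}, following Agol \cite{Agol} and Lackenby \cite{Lac}. For a general diagram these surfaces may be inessential, and may have the same boundary slope. We get around both problems by pinning the two surfaces together along the crossing arcs that are geometrically short. Volume estimates show that a counterexample would have many such arcs and many alternating edges.

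For links we prove the second half of the conjecture, and an asymptotic form of the first.

\begin{theorem}\label{dense}
The closure of the set of cusp crossing densities of hyperbolic links contains $[0,3]$.
\end{theorem}

\begin{theorem}\label{maximal}
If $d_{vol}(L_i)\to v_{oct}$, then $\limsup d_{cc}(L_i)\le 3$. If the $L_i$ are knots, then $\limsup d_{cc}(L_i)\le2$. In particular, the supremum of $d_{cc}$ over all hyperbolic links is strictly less than $\sqrt3\,v_{oct}/(2v_{tet})=3.1263\dots$.
\end{theorem}

The constant 3 here is sharp, by the examples of \cite{AKM}. We have not been able to prove that $d_{cc}(L)\le 3$ for every link.

Finally, the best examples in \cite{AKM} have density $1.706$ for knots and $1.6923$ for two-component links. Both come from weaving knots. Changing the crossings near the edges of the weave brings these numbers close to the constants of Theorem \ref{maximal}.

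\begin{theorem}\label{spiral}
The closure of the set of cusp crossing densities contains $[0,1.99]$ for knots, and $[0,2.99]$ for two-component links.
\end{theorem}

Section 2 contains the volume estimates. We prove Theorems \ref{dense} and \ref{maximal} in Section 3, Theorem \ref{knots} in Section 4 and Theorem \ref{spiral} in Section 5.

\section{Volume Density of Links}

Let $M=\bbH^3/\Gamma$ be the complement of an oriented link with a diagram $D$ of $c$ crossings. Each of the $2c$ edges of $D$ is \emph{alternating} if it runs from an overcrossing to an undercrossing or vice versa. Let $E$ be the number of non-alternating edges.

We recall D. Thurston's decomposition in the form used in \cite{IK, KKY}. Each edge $e$ has a Wirtinger meridian $g_e\in\Gamma$, whose fixed point on $\partial\bbH^3$ we call the \emph{label} of $e$. Choose a generic point $P\in\partial\bbH^3$. Choose generic points $Q_F\in\partial\bbH^3$ for the faces $F$, subject to the rule that $g_e$ carries the point on the right of $e$ to the point on its left. If $v_1,\dots,v_n$ are the labels in order around $F$, the corners of $F$ carry the oriented ideal tetrahedra $(P,Q_F,v_j,v_{j+1})$. Together they form the face-centered bipyramid of \cite{Adams}. Its triangles at $P$ are glued to those of neighboring faces by the identity, and its triangles at $Q_F$ by meridians.

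The $4c$ tetrahedra may be flat or negatively oriented. However, for every $\Gamma$-invariant measurable set $\mathcal H\subset\bbH^3$,
\begin{equation}\label{degree}
vol(\mathcal H/\Gamma)=\sum_\Delta \pm\, vol(\Delta\cap\mathcal H),
\end{equation}
with signs given by orientation. Indeed, with $P$ and the $Q_F$ inside $\bbH^3$, the tetrahedra define a map properly homotopic to the identity of $M$, and we may then let these points tend to infinity.

Consider a crossing $x$. Let $a$ label the overstrand, with meridian $g_a$, and let $b$ label the underedge on its right, with meridian $g_b$. Apply $g_a^{-1}$ to the two tetrahedra on the left. The four tetrahedra at $x$ now form an octahedron with apexes $a,b$ and equator $P,Q,P',Q'$, where $P'=g_a^{-1}P$ and $Q'=g_b^{\pm1}Q$.

\begin{definition}
If $V(x)$ is the signed volume of this octahedron, the \emph{deficit} of $x$ is $\delta(x)=v_{oct}-V(x)$. When $a\ne b$, put $a=\infty$ and $b=0$ and define
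$$\zeta(x)=|P-P'|\,\left|\frac1Q-\frac1{Q'}\right|.$$
When $a=b$ we have $V(x)=0$, and we set $\zeta(x)=\infty$.
\end{definition}

By \eqref{degree}, $\sum_x\delta(x)=v_{oct}\,c-vol(M)$.

\begin{lemma}\label{nonalt}
$\sum_x\delta(x)\ge (v_{oct}-3v_{tet})E\ge 0.619\,E$.
\end{lemma}

\begin{proof}
The eight triangles of an octahedron fall into four pairs, meeting along $bP$, $bP'$, $aQ$ and $aQ'$. These pairs correspond to the two underedges and the two overedges at the crossing, and each pair spans a tetrahedron. Along an edge of $D$, the pair at one end is glued to the pair at the other.

If the edge is under at both ends, both pairs span the tetrahedron whose vertices are its label, $P$, and the points of the two adjacent faces. If it is over at both ends, both span the tetrahedron whose vertices are its label, $P$, $P'$ and the point of the face on its right. In either case the two orientations are opposite. We may therefore subtract these tetrahedra at both ends of every non-alternating edge without changing $\sum V(x)$.

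Subtracting such a tetrahedron flips the corresponding edge on the boundary of the octahedron. Suppose $s\ge1$ edges are flipped at $x$. By symmetry, we may assume that at least as many are flipped at $b$ as at $a$, and that $aQ'$ is flipped only if $s=4$. Compute the new signed volume by coning from $Q'$. Initially four triangles miss $Q'$. Each flip at $b$ reduces this number by one, and flipping $aQ$ leaves it unchanged. If $s=4$, the two copies of the triangle $aPP'$ cancel. So the new volume is at most $3v_{tet}$ for $s=1,2$, and at most $2v_{tet}$ for $s=3,4$. In each case it is at most $v_{oct}-\frac s2(v_{oct}-3v_{tet})$. This also holds for $s=0$, and $\sum_x s=2E$.
\end{proof}

\begin{lemma}\label{shape}
Let $x$ be a crossing.
\begin{enumerate}
\item If $\zeta(x)\ge4e^r$ with $0\le r\le\frac12$, then $\delta(x)\ge r^2-1.53\,r^4$.
\item If $\zeta(x)\ge15.98$, then $\delta(x)\ge0.526$.
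\item Always $\delta(x)\ge0$, and as $\delta(x)\to0$ the four shape parameters at the edge $ab$ tend to $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the four tetrahedra is not positively oriented, then $\delta(x)\ge v_{oct}-3v_{tet}>0.619$ and there is nothing to prove. Otherwise their angles $\theta_k\in(0,\pi)$ at $ab$ sum to $2\pi$. Let $x_1,\dots,x_4$ be the logarithms of $|P/Q|$, $|P'/Q|$, $|P'/Q'|$, $|P/Q'|$.

The volume $\mathcal D(z)$ of a tetrahedron of shape $z$ satisfies $\mathcal D(i)=v_{oct}/4$ and
$$d\mathcal D=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z.$$
Integrate from $i$ along the unit circle and then radially. The terms linear in $\theta_k-\pi/2$ cancel, leaving $\delta(x)=\sum_k\phi(x_k,\theta_k)$, where
$$\phi(y,\theta)=\frac12\int_{\pi/2}^{\theta}\log(1-\cos t)\,dt+\int_0^{|y|}\frac{s\sin\theta\,ds}{2(\cosh s-\cos\theta)}.$$
This increases with $|y|$. The first term is at least $\lambda(1-\sin\theta)$, where $\lambda=\frac12\log2$. The second is at least $G(y)\sin\theta$, where
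$$G(y)=\int_0^{|y|}\frac{s\,ds}{2(\cosh s+1)}=\frac y2\tanh\frac y2-\log\cosh\frac y2.$$
This proves (3), and gives
\begin{equation}\label{far}
\phi(y,\theta)\ge\min(\lambda,G(y)).
\end{equation}
With $\kappa=|\cos\theta|$, the first term is also at least $\lambda\kappa^2/2$, and the second is at least $(1-\kappa)\int_0^{|y|}\frac{s\,ds}{2\cosh s}$. This integral lies between $y^2/4-y^4/16$ and $y^2/4$. Minimizing over $\kappa$ gives
\begin{equation}\label{near}
\phi(y,\theta)\ge\frac{y^2}4-\Big(\frac1{16}+\frac1{32\lambda}\Big)y^4\ge\frac{y^2}4-0.153\,y^4.
\end{equation}

The four numbers $x_k$ have the form $u\pm v\pm w$. Put $\rho^2=u^2+v^2+w^2$. Then $\sum x_k^2=4\rho^2$ and each $x_k^2\le3\rho^2$. The right sides of \eqref{far} and \eqref{near} are concave in $y^2$, so under these constraints their sums are least when the $x_k^2$ are $3\rho^2,\rho^2,0,0$. Scaling down all the $x_k$, we find that for every $r\in[0,\rho]$,
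\begin{equation}\label{both}
\delta(x)\ge r^2-1.53\,r^4,\qquad \delta(x)\ge\min(\lambda,G(\sqrt3r))+\min(\lambda,G(r)).
\end{equation}

The triangle inequality gives $\zeta(x)\le4e^u\cosh v\cosh w$, so
$$\log(\zeta(x)/4)\le u+(\rho^2-u^2)/2.$$
The right side is at most $\rho$ when $\rho\le1$, which proves (1). It is always at most $(1+\rho^2)/2$, so $\zeta(x)\ge15.98$ forces $\rho>1.33$. Since $G(1.33)>0.180$ and $G(1.33\sqrt3)>\lambda>0.346$, (2) follows from \eqref{both}.
\end{proof}

\begin{remark}
By Lemma \ref{nonalt} and \eqref{bor}, any link with a minimal diagram in which at least $12\%$ of the edges are non-alternating has $d_{cc}<3$.
\end{remark}

\section{Cusp Crossing Density of Links}

Draw $k$ concentric circles and $n$ disjoint narrow radial loops, each loop crossing each circle twice. Make the diagram alternating, and add the axis $A$ of the circles. This is the link $L(n,k)$ of \cite{AKM}. It is shown there that the complement consists of $2n(k-1)$ regular ideal octahedra and that $cv(L(n,k))=6n(k-1)$.

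\begin{proof}[Proof of Theorem \ref{dense}]
Put $j\ge0$ full twists in the $k$ strands passing through the disk bounded by $A$. The complement is unchanged, and the new diagram has $2nk+2k+jk(k-1)$ crossings. Up to sign, each circle has linking number $1$ with $A$, $1$ with each radial loop, and $j$ with each other circle. These linking numbers account for all the crossings, so the diagram is minimal. Hence the twisted link has
$$d_{cc}=\frac{6n(k-1)}{2nk+2k+jk(k-1)}.$$
Given $y\in(0,3)$, take $n=k^2$ and $j=\lfloor 2k(3/y-1)\rfloor$. Then $d_{cc}\to y$ as $k\to\infty$.
\end{proof}

Now tile $\bbH^3$ by regular ideal octahedra. The \emph{size} of a horoball centered at a vertex is the area of the square cut from its boundary by the four planes of an octahedron at that vertex. If the vertex is $\infty$ and the squares have Euclidean side 1, a horoball of size $\sigma$ begins at height $1/\sqrt\sigma$, while the lower faces of the octahedra reach height $1/2$. So for $\sigma\le4$ the horoball lies in the octahedra at its center, and has volume $\sigma/2$ in each. The next computation also appears in \cite{KS} and \cite{AKM}.

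\begin{lemma}\label{oct}
Non-overlapping horoballs of size at most 4, centered at vertices of the tiling, fill volume at most 3 in each octahedron.
\end{lemma}

\begin{proof}
Sizes at adjacent vertices have product at most 1, and sizes at opposite vertices have product at most 4. Let $\sigma$ be the largest of the six sizes. We may assume $\sigma\ge1$. Their sum is at most $\sigma+4/\sigma+\min(\sigma,4/\sigma)$, which is at most 6 for $1\le\sigma\le4$.
\end{proof}

To apply this we must rule out horoballs that are not centered at vertices. We use the following form of Shimizu's lemma. For a parabolic $g\in\Gamma$, let $B_g$ be the horoball on whose boundary $g$ translates by distance 1. A lift $H$ of an embedded cusp cannot overlap $B_g$ unless they have the same center, since $H$ does not overlap $gH$.

\begin{proof}[Proof of Theorem \ref{maximal}]
Take a minimal diagram of $L_i$, with $c=c(L_i)$ crossings, and cusps realizing $cv(L_i)$. The deficits sum to $o(c)$. By Lemma \ref{shape}(3), there are $\epsilon_i\to0$ such that at all but $o(c)$ crossings, the four shapes are within $\epsilon_i$ of $\sqrt{-1}$. Call these crossings regular. Call a face \emph{good} if it has four corners, all at regular crossings.

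Opposite edges of a tetrahedron have the same shape parameter, and the parameters around the edge $PQ_F$ multiply to 1. So for large $i$, every face with fewer than four corners meets an irregular crossing, and there are $o(c)$ such faces. If $F$ has $n_F$ corners, Euler's formula gives $\sum_F(4-n_F)=8$. It follows that only $o(c)$ corners belong to faces that are not good. We can therefore choose $R_i\to\infty$ so that all but $o(c)$ faces are \emph{deep}, meaning that every face within $R_i$ steps is good.

The bipyramid of a good face $F$ is a nearly regular octahedron $O_F$. By \eqref{degree}, it suffices to show that for any deep faces $F_i$, the cusp horoballs fill volume at most $3+o(1)$ in $O_{F_i}$. We pass to subsequences freely, and normalize so that $O_{F_i}$ converges to a regular octahedron $O$.

Good octahedra that share a triangle are positively oriented, so lie on opposite sides of it. Since $R_i\to\infty$, every octahedron in the tiling generated by $O$ is thus a limit of translates of good octahedra. Mark the four vertices on its equator, which are limits of labels. At a regular crossing, the points $a,b,P,Q,P',Q'$ are close to $\infty,0,1,\sqrt{-1},-1,-\sqrt{-1}$ in suitable coordinates. The meridian at $a$ translates by about $|P-P'|=2$, while the square cross-section of an adjacent $O_F$ has side about $|P-b|=1$. The same holds at $b$. So at each marked vertex, the horoballs $B_g$ of the meridians converge to the horoball of size $1/4$.

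Only boundedly many cusp horoballs meet any given ball. No sequence of them exhausts $\bbH^3$, since each overlaps at most one of the horoballs $B_g$ at the four labels of $F_i$. Hence they converge to a horoball packing. Let $H$ belong to it. Then $H$ overlaps no horoball of size $1/4$ at a marked vertex other than its own center.

If the center of $H$ were not a vertex, a ray toward it would come within bounded distance of the center of an octahedron at arbitrarily late times. Then $H$ would contain arbitrarily large balls about centers of octahedra, which is impossible. So $H$ is centered at a vertex. That vertex is adjacent to a marked one, so $H$ has size at most 4. By Lemma \ref{oct}, the limit packing fills volume at most 3 in $O$. The tips of the $O_{F_i}$ have uniformly small volume, so the filled volumes converge. This proves the first statement. By \eqref{bor}, a sequence with $d_{cc}\to3.1263\dots$ would be geometrically maximal, so the last statement follows.

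Now suppose the $L_i$ are knots. The tetrahedra cover almost every point of the complement, and their unsigned volumes sum to $vol(L_i)+o(c)$. So, discarding $o(c)$ more faces, we may assume that the part of $O_{F_i}$ lying over multiply covered points has volume less than 1.

Suppose the limit packing has a horoball at the apex $P$ of $O$, which we place at $\infty$. On the maximal cusp of a knot, the meridian has length at least 1, and at most 6 by \cite{Agol, Lac}. Hence the meridians of the approximating horoballs converge to a nontrivial translation. The horoball of size 4 at $P$ meets $O$ in a set of volume 2, and a power of the translation moves this set into other octahedra at $P$. These are limits of octahedra $O_F$ with $F\ne F_i$, because triangles at $P$ are glued by the identity. So volume at least $2-o(1)$ of $O_{F_i}$ lies over multiply covered points, a contradiction. Turning the diagram over excludes a horoball at the other apex.

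The four horoballs on the equator have the same meridian length, hence the same size, which is at most 1. They fill volume at most 2.
\end{proof}

\section{Cusp Crossing Density of Knots}

Let $D$ be a diagram of a hyperbolic knot $K$, and let $T$ be the boundary torus of the maximal cusp. Let $m$ be the length of the meridian, whose direction we call horizontal. Let $h$ be the height of $T$, so that $cv(K)=mh/2$.

\begin{definition}
A crossing is \emph{short} if its crossing arc is homotopic to a geodesic joining two horoballs of the maximal cusp at distance less than $\log4$. Otherwise it is \emph{long}.
\end{definition}

If the two horoballs are at distance $d$, then $\zeta(x)=m^2e^d$. So $\zeta(x)\ge m^2$ at every crossing, and $\zeta(x)\ge4m^2$ at a long one.

The geodesic of a short crossing meets no third horoball. To see this, put the third horoball at $\infty$ with height 1. The other two have diameter at most 1. If the geodesic reached height 1, their centers would be at least 2 apart, giving $d\ge\log4$.

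\begin{lemma}\label{pins}
Suppose $m\le3$ and $D$ has $\ell$ long crossings. With $N=\max(0,2c-2\ell-E)$,
$$4h^2+m^2N^2\le36(c-2)^2.$$
\end{lemma}

\begin{proof}
Let $S$ be the disjoint union of the black and white checkerboard surfaces, mapped into the knot exterior. Both have negative Euler characteristic, and $\chi(S)=2-c$. Each contains all the crossing arcs. Call the copies in $S$ of the short crossing arcs \emph{pins}.

Each end of a pin has a \emph{foot}, where its geodesic meets $T$. Lifting to a horosphere, an arc of $\partial S$ between consecutive ends of pins has a \emph{displacement}, the vector from one foot to the next. This depends only on the homotopy class of the map.

Along an edge of $D$, the black and white boundary curves differ by one meridian if the edge is alternating, and are homotopic rel endpoints otherwise. The sign of the meridian is the same on consecutive alternating edges, since both the side of the black face and the order of over and under are reversed. If there are pins, their ends cut $K$ into $2(c-\ell)$ stretches, at most $E$ of which contain a non-alternating edge. We thus obtain $N$ \emph{pairs} of arcs in $\partial S$, all with disjoint interiors, such that the displacements in each pair differ by a nonzero multiple of the meridian.

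Suppose a component of $S$ with $\chi<0$ contains an essential embedded arc that misses the pins and is homotopic into the cusp. Homotope a neighborhood of the arc into the boundary of the exterior, and delete it from $S$. This raises $\chi(S)$ by 1, creates no disk, and destroys at most two pairs. It preserves the mod 2 homology classes of the black and of the white boundary, each of which has odd intersection number with the meridian. Repeat until no such arc remains, say $j$ times. Then $\chi(S)=2-c+j$, and at least $N-2j$ pairs survive.

Annuli and M\"obius bands can be ignored. If one contains pins, they cut it into rectangles, so all its displacements vanish. In any case its boundary is zero in $H_1(T;\mathbb Z/2)$, because the peripheral subgroup is malnormal and $\Gamma$ is torsion-free.

In the other components, merge parallel pins and extend the pins to an ideal triangulation. No edge is homotopic into the cusp, so we can straighten the triangles. This gives a hyperbolic metric on $S$ and a 1-Lipschitz map to $M$. The metric is complete, because the horocyclic arcs through the feet of the edges close up around each puncture. Let $\mathcal C$ be the family of horodisks in the universal cover of $S$ bounded by these horocycles. The total length of the horocycles in $S$ equals the total length $\Lambda$ of the closed polygons in $T$ that join consecutive feet.

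We claim that the horodisks of $\mathcal C$ do not overlap. Otherwise, shrink them all by the least distance $t>0$ that removes the overlaps. Two are then tangent, and the geodesic $\gamma$ joining their centers projects to an essential embedded arc. Since the map is 1-Lipschitz, $\gamma$ maps to depth at least $t$ in the maximal cusp. So it is homotopic into the cusp, and must cross a pin. A pin meets no horoballs except those at its ends, so the crossing point lies in a shrunken horodisk centered at an end of the pin. It also lies in one centered at an end of $\gamma$. These horodisks are equal or tangent at that point, and in both cases the two geodesics coincide. This contradiction proves the claim.

Horodisk packings have density at most $3/\pi$ \cite{Bor}, so $\Lambda\le6(c-2-j)$. On the other hand, some black polygon and some white polygon have odd intersection number with the meridian. The polygons therefore have total vertical variation at least $2h$. Each surviving pair contributes at least $m$ to their horizontal variation. Hence for $0\le\alpha\le\pi/2$,
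$$2h\cos\alpha+m(N-2j)\sin\alpha\le\Lambda\le6(c-2)-6j.$$
As $m\le3$, we obtain $2h\cos\alpha+mN\sin\alpha\le6(c-2)$. Now maximize over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Let $D$ be minimal, and suppose that $cv(K)\ge2.999\,c$. By \eqref{bor},
$$\sum_x\delta(x)<0.1492\,c,$$
so $E<0.2411\,c$ by Lemma \ref{nonalt}.

If $m\ge2.57$, then Lemma \ref{shape}(1) with $r=\frac12$ gives every crossing a deficit above $0.154$. Hence $m<2.57$ and Lemma \ref{pins} applies. It gives $h\le3c$, so $m\ge1.9993$ and $4m^2>15.98$. By Lemma \ref{shape}(2), each long crossing has deficit at least $0.526$.

If every deficit is at least $g$, it follows that $\ell/c\le(0.1492-g)/(0.526-g)$. Thus $\nu=N/c$ satisfies
$$\nu\ge1.7589-2\cdot\frac{0.1492-g}{0.526-g}.$$
Lemma \ref{pins} also gives
$$143.9<\Big(\frac{2mh}{c}\Big)^2\le m^2(36-m^2\nu^2).$$
We may always take $g=0$. When $m\ge m_0\ge2$, Lemma \ref{shape}(1) allows $g=r^2-1.53r^4$ with $r=\log(m_0^2/4)$. This yields the following bounds.
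$$
\begin{array}{c|c|c|c}
\text{range of } m & g & \nu\text{ is at least} & m^2(36-m^2\nu^2)\text{ is at most}\\ \hline
m\le2.22 & 0 & 1.19 & 143.1\\
2.22\le m\le2.31 & 0.0406 & 1.31 & 143.3\\
2.31\le m\le2.40 & 0.072 & 1.41 & 141.5\\
2.40\le m & 0.105 & 1.54 & 136.7
\end{array}
$$
In the first three rows the maximum occurs at the right endpoint. In the last we use $m^2(36-m^2\nu^2)\le324/\nu^2$. Every row gives a contradiction.
\end{proof}

\section{Cusp Crossing Density of Spiral Knots}

Let $a$ and $b$ be large, with $b$ odd, and put $n=2a+b$. Consider the braid $\beta=\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_n^{\pm1}$ whose maximal runs of equal signs have lengths $a,1,\dots,1,a$. For $q$ prime to $n+1$, the closure $K_q$ of $\beta^q$ is a \emph{spiral knot} in the sense of \cite{Spiral}. Taking $a=1$ would give a weaving knot.

Let $L$ be the closure of $\beta$ together with its axis $A$. A cylinder about $A$ lying between two consecutive generators, capped off by two disks, is a sphere meeting each component twice. As the sphere sweeps past a generator, one strand circles the cylinder relative to the other. It passes above or below according to the sign, producing a full twist about one of two fixed curves that meet twice. Each end adds a half twist. So $L$ is the two-bridge link with continued fraction $[N,2,\dots,2,N]$, with $N=2a+1$ and $b$ twos.

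We use the following description of two-bridge links \cite{SW, GF, ASWY, LS}. The continued fraction determines a strip of Farey triangles, arranged in fans of sizes $N,2,\dots,2,N$. The Sakuma--Weeks triangulation has two tetrahedra for each interior edge of the strip except the first and last. Its edges are indexed by the vertices of the strip other than the two end vertices. It is the canonical decomposition for cusps with equal meridians \cite{Gue}.

A \emph{Markoff map} assigns complex numbers to the vertices so that $x^2+y^2+z^2=xyz$ on each triangle, and $z+z'=xy$ when $z,z'$ flank the edge $xy$. One that vanishes exactly at the end vertices defines a representation of the link group with parabolic meridians. The tetrahedra at an edge with $x$ on the left and $y$ on the right have shape $-y^2/x^2$. If all shapes are positively oriented, this is the complete structure, up to reflection. An edge with value $z$ then has length $2\log|z|$ between the cusps of meridian length 1.

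Let $p_0,\dots,p_{b+1}$ be the values at the centers of the fans. For $1\le j\le b$, let $t_j=(p_{j-1}+p_{j+1})/p_j$ be the value at the middle vertex of the $j$th fan. Put $\omega_j=\sqrt{2+2i}$ for odd $j$ and $\omega_j=\sqrt{2-2i}$ for even $j$.

\begin{lemma}\label{markoff}
For large $a$ and $b$, the complete structure has $|p_j|\ge1.681$ for all $j$, and all its other nonzero values have modulus at least $1.998$. The difference $p_j-\omega_j$ decays exponentially with the distance of $j$ from the ends. As $a\to\infty$, the $p_j$ converge uniformly in $j$ and $b$.
\end{lemma}

\begin{proof}
We seek a solution with $p_{b+1-j}=p_j$. In the first fan, take $p_0=2\cos\theta$ and give the other vertices the values
$$x_k=2i\cot\theta\sin k\theta\quad(0\le k\le N),\qquad\theta=\frac{\pi}{N+w}.$$
This satisfies the Markoff relations, with $x_0=0$. As $N\to\infty$, $x_N\to2iw$ locally uniformly in $w$. So the condition $x_N=p_1$ determines $p_0$ as a holomorphic function of $p_1$, converging locally uniformly to the constant 2.

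For $1\le j\le b$, the Markoff equation reads
$$p_j^4-p_{j-1}p_{j+1}\,p_j^2+(p_{j-1}+p_{j+1})^2=0.$$
It is satisfied by $p_j=\omega_j$. As an approximate solution, take $p_0=2$,
\begin{gather*}
p_1=1.6175+0.8109i,\quad p_2=1.5807-0.6117i,\quad p_3=1.5575+0.6527i,\\
p_4=1.5553-0.6418i,\quad p_5=1.5540+0.6441i,
\end{gather*}
and $p_j=\omega_j$ in the middle. Near these values, solve the $j$th equation as $p_j=\Phi_j(p_{j-1},p_{j+1})$. Substitution shows that each $\Phi_j$ differs from the listed $p_j$ by less than $0.0002$. The partial derivatives of $\Phi_1$ have moduli about $0.21$ and $0.31$, and those of the other $\Phi_j$ are below $0.25$. All stay below $1/3$ within $0.001$ of the listed values.

For large $N$, the contraction principle in the supremum norm now gives an exact solution within $0.0006$ of the approximate one, together with the stated decay and convergence. The approximate values have $|p_j|>1.6817$ and $|t_j|>1.9997$, so the exact ones have $|p_j|\ge1.681$ and $|t_j|\ge1.998$. The two values flanking an edge $p_jp_{j+1}$ are distinct roots of the same Markoff quadratic, so they sum to $p_jp_{j+1}$. Thus we have a Markoff map.

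It remains to check that $0<\arg(x/y)<\pi/2$ at each edge carrying tetrahedra. Outside the end fans, the listed values give arguments between $40^\circ$ and $70^\circ$. In the first fan, write $\theta=\alpha+i\eta$. Since $w\approx0.405-0.809i$, we have $\eta>0$ and $N\alpha<\pi$. Then
$$\arg\sin k\theta=\arctan(\cot k\alpha\,\tanh k\eta)$$
is strictly decreasing in $k$. So $\arg(x_k/p_0)$ decreases from $90^\circ$ at $k=1$ to about $27^\circ$ at $k=N$, as required. Finally, $|\sin k\theta|\ge\sin k\alpha\ge\sin\alpha$ for $1\le k<N$, so $|x_k|\ge2-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spiral}]
Give both cusps of $L$ meridian length 1. They are exchanged by a symmetry. The tetrahedra at an edge $xy$ flanked by $z,z'$ contribute
$$\sin\big(\arg(x^2/y^2)\big)\,\big(|z|^{-2}+|z'|^{-2}\big)$$
to the area of each cusp. For the values $\omega_j$ this equals $1/2$, and each middle fan accounts for two edges. The end fans contribute $O(1)$, since $|x_k|$ is bounded below by a constant times $\min(k,N-k)$. So each cusp has area $b+O(1)$.

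Let $2\log\xi$ be the least distance between two horoballs, and $2\log\tau$ the least distance between two horoballs of the same cusp. The former is realized by a canonical edge, so $\xi=\min|p_j|\ge1.681$. An edge joins a cusp to itself exactly when its slope is congruent mod 2 to the end slopes. This holds for the $t_j$ and, as $N$ is odd, fails for the $p_j$. In particular $\tau<2.01$.

Suppose a third horoball came within $\log\tau$ of the midpoint of a segment realizing $\tau$. A direct computation in upper half-space shows that its distances $d,d'$ from the two given horoballs would satisfy $e^d+e^{d'}\le\tau^2$. This contradicts $2\xi^2>\tau^2$. So $\tau$ is also realized by a canonical edge, and $\tau\ge1.998$.

Cusps with meridian lengths $m,m'$ are embedded and disjoint exactly when $m,m'\le\tau$ and $mm'\le\xi^2$. This allows $m=1.998$ and $m'=1.414$. By Lemma \ref{markoff}, after restricting $b$ to a subsequence, $\tau$ and $\xi$ converge as $a,b\to\infty$, whatever the ratio $a/b$. So there are constants $C_1\ge1.998^2/2>1.99$ and $C_2\ge(1.998^2+1.414^2)/2>2.99$ such that a single maximal cusp of $L$ has volume $(C_1+o(1))b$, and $cv(L)=(C_2+o(1))b$.

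Fix $a$ and $b$, and let $q\to\infty$. The complement of $K_q\cup A$ is a $q$-fold cover of that of $L$ and has two cusps, so $cv(K_q\cup A)=q\,cv(L)$. The complement of $K_q$ is a $q$-fold cover of the orbifold obtained from $L$ by $(q,0)$-filling on $A$. By Thurston's Dehn filling theorem \cite{Thurston}, $cv(K_q)/q$ tends to the volume of a single maximal cusp of $L$.

The braid $\beta^q$ is homogeneous, so $K_q$ has genus $n(q-1)/2$ by \cite{Stallings}. Hence
$$n(q-1)\le c(K_q)\le c(K_q\cup A)\le nq+2(n+1).$$
The limiting densities of $K_q$ and $K_q\cup A$ are therefore
$$(C_1+o(1))\frac{b}{2a+b}\qquad\text{and}\qquad(C_2+o(1))\frac{b}{2a+b}.$$
As $a,b\to\infty$, the ratio $b/(2a+b)$ can approach any number in $[0,1]$.
\end{proof}

\begin{remark}
In \cite{AKM} it is asked whether weaving knots have the highest cusp crossing densities among knots. Theorem \ref{spiral} goes well beyond the largest value computed for them, but we have not proved a bound below $1.99$ for all weaving knots.
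\end{remark}

\begin{question}
Is the supremum of cusp crossing density over all hyperbolic knots equal to 2?
\end{question}

\end{document}
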